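# Limit measures of the principal eigenfunction for small diffusion: neutral invariant manifolds, non-uniqueness, and Anosov drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holcman and Kupka studied the weighted $L^2$ mass of the principal eigenfunction of $-\varepsilon\Delta+b\cdot\nabla+c$ when the recurrent set of $b$ consists of points, cycles and Diophantine 2-tori compatible with the metric. We determine the concentration profile for every $L^p$ normalisation, $1\le p<\infty$, on neutral invariant submanifolds of any dimension, with no compatibility or small divisor condition. This proves their $L^p$ conjecture. We answer their uniqueness question negatively and disprove their maximal dimension rule. For transitive Anosov drifts in dimension three satisfying a non-lattice condition, we prove that the $L^p$ mass converges to a Gibbs-type measure, which is in general singular.

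## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let $\Delta=\operatorname{div}\nabla$. For a smooth vector field $b$ and a smooth function $c$, consider the principal eigenpair

$$-\varepsilon\Delta u_\varepsilon+b\cdot\nabla u_\varepsilon+cu_\varepsilon=\lambda_\varepsilon u_\varepsilon,\qquad u_\varepsilon>0. \tag{1}$$

The maximum principle gives $\min c\le\lambda_\varepsilon\le\max c$. Given a weight $S$ and an exponent $1\le p<\infty$, put

$$v_\varepsilon=e^{-S/\varepsilon}u_\varepsilon,\qquad \mu_\varepsilon=v_\varepsilon^p\,\mathrm{vol},\qquad\text{normalised by }\mu_\varepsilon(M)=1.$$

A *limit measure* is a weak limit of $\mu_\varepsilon$ along a sequence $\varepsilon\to0$.

### Previous results

Kifer [K] identified $\lim\lambda_\varepsilon$ in terms of topological pressure when the recurrent set is hyperbolic, and proved stochastic stability of equilibrium states. Piatnitski, A. Rybalko and V. Rybalko [PR, PRR] obtained logarithmic asymptotics of $u_\varepsilon$ for hyperbolic points and cycles, and a Gaussian profile at a uniquely selected point. Recent results on the eigenvalue include [LLZ, XZ]. For Anosov fields, Dyatlov and Zworski [DZ] proved convergence of the viscous spectrum to the Pollicott–Ruelle resonances.

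For the measures $\mu_\varepsilon$ with non-gradient drift, the strongest results I know are those of Holcman and Kupka [HK1, HK2, HK3]. They take $p=2$ and $S=\mathcal L/2$, where $\mathcal L$ is a special Lyapunov function. In [HK1] the recurrent components are hyperbolic points, cycles and Diophantine 2-tori. The normal linearisation must be constant in an orthonormal frame, with orthogonal stable and unstable spaces. Their theorem asserts:

1. Limit measures live on the components attaining the pressure, and have explicit densities there.
2. Components of different dimensions are never charged together. Their summary adds that the maximal dimension is selected.

They conjecture an analogue for $p>1$ and ask whether the limit is unique. A non-convergence example has recently been found for the related one-dimensional mechanical Hamilton–Jacobi problem; see [MNT] and reference 12 there.

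### Setting

Write $h=\sqrt\varepsilon$ and $F=-b$. Let $\phi_t$ be the flow of $F$, and let $D_t=D\phi_t(x)$. Let $N$ be a finite disjoint union of closed connected invariant submanifolds $N_j$, of dimensions $n_j$, with Riemannian volume $\sigma$. Put $d=\operatorname{dist}(\cdot,N)$. Our hypotheses are:

**(L)** $S$ is smooth, $dS=0$ on $N$, and $\Psi:=b\cdot\nabla S-|\nabla S|^2\ge\kappa d^2$ for some $\kappa>0$.

**(N)** For every $x\in N$ and $0\ne\xi\in T_x^*N$, we have $\int_0^\infty|\xi\circ(D_t|_{T_xN})^{-1}|^2\,dt=\infty$.

Here $\Psi$ is the function $\Psi_{\mathcal L}$ of [HK1], and (L) is our precise form of their requirement of vanishing to order two.

The neutrality condition (N) holds for points, cycles, manifolds of equilibria and all linear flows on tori. It also holds for nilflows and constant-curvature horocycle flows, where the integrand is comparable to a nonzero polynomial. The case $N=M$, $S=0$ is allowed.

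A function satisfying (L) exists, for every metric, whenever $N$ is the chain recurrent set and the action of $D_t$ on $TM/TN$ is hyperbolic. To see this, take a smooth Conley function $S_0$, constant on each $N_j$, with $bS_0>0$ off $N$ [FP]. Since $d(bS_0)=0$ on $N$, the conormal section $dS_0|_N$ is invariant, hence zero by hyperbolicity. On the normal bundle put $S_1(y)=\int_0^T(|D_{-t}y|^2-|D_ty|^2)\,dt$, with $T$ large, and extend it to $M$. Then $bS_1\ge d^2/2$ near $N$. So $S=\delta(KS_0+S_1)$ works for $K$ large and then $\delta$ small.

For $x\in N$ define

$$\Sigma_T(x)=2\int_0^TD_t^{-1}(D_t^{-1})^*dt,\qquad Q_x=\lim_{T\to\infty}\Sigma_T(x)^{-1},\qquad q=\operatorname{tr}Q.$$

The limit exists by monotonicity. Put $H=\operatorname{Hess}S$ and $G=Q+H$, and let $G^\perp$ be the restriction of $G$ to the normal bundle. Lemma 1 shows that $G^\perp$ is continuous and positive definite. Set

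$$\lambda_j=\min_\nu\int(c+q)\,d\nu,\qquad \lambda_0=\min_j\lambda_j,$$

where $\nu$ runs over the invariant probabilities on $N_j$. In the setting of [HK1], $-\lambda_j$ is the pressure of $N_j$; see the remark after Lemma 1.

A measure $m$ on $N$ *solves* $b\cdot\nabla m+km=0$ if $\int(k\chi-\operatorname{div}_N(\chi b))\,dm=0$ for all $\chi\in C^1(N)$. Equivalently, for all Borel sets $E$ and $t\ge0$,

$$m(\phi_tE)=\int_E\exp\Big(\int_0^t(k+\operatorname{div}_NF)\circ\phi_s\,ds\Big)\,dm. \tag{2}$$

### New results

**Theorem A.** *Assume (L) and (N), and let $1\le p<\infty$.*

1. *We have $\lambda_\varepsilon\to\lambda_0$, and every limit measure is carried by the $N_j$ with $\lambda_j=\lambda_0$.*
2. *On a fixed tubular neighbourhood of $N$ put $\tilde v_\varepsilon(\exp_xy)=v_\varepsilon(x)e^{-\langle G_xy,y\rangle/2\varepsilon}$, for $x\in N$ and $y\perp T_xN$. Put $\tilde v_\varepsilon=0$ elsewhere. Then $\|v_\varepsilon-\tilde v_\varepsilon\|_{L^p}\to0$.*
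3. *Every limit measure equals $(\det G^\perp)^{-1/2}m$, where $m$ solves*
$$b\cdot\nabla m+p(c+q-\lambda_0)\,m=0.$$

**Theorem B.** *Assume (L). Suppose each $N_j$ is a torus of dimension $n_j\ge0$ on which $b$ is smoothly conjugate to a constant field $\omega_j$ with rationally independent entries. When $n_j\ge3$, suppose also that $\omega_j$ is Diophantine.*

1. *There is exactly one probability $\mu_{j,p}=(\det G^\perp)^{-1/2}m$ on $N_j$ with $b\cdot\nabla m+p(c+q-\lambda_j)m=0$. Every limit measure is a convex combination of the $\mu_{j,p}$ with $\lambda_j=\lambda_0$. In particular, $\mu_\varepsilon$ converges for an open dense set of $c\in C^\infty(M)$.*
2. *If $n_j\le1$ or $\omega_j$ is Diophantine, then*
$$\mu_{j,p}\propto f_j^{\,p}(\det G^\perp)^{-1/2}\sigma,$$
*where $f_j>0$ is smooth and solves $b\cdot\nabla f_j+(c+q-\lambda_j)f_j=0$.*
3. *If $n_j=2$ and $\omega_j$ is Liouville, then $\mu_{j,p}$ is singular with respect to $\sigma$ for a residual set of $c$.*

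Parts 1 and 2 prove the $L^p$ conjecture. Under the hypotheses of [HK1], $q$ is constant on each component, so $f_j$ is their function $f_\Gamma$ or $f_{\mathbb T}$. The density printed in [HK1] must therefore be corrected: it involves $f_j^2$ and a geometric factor.

**Theorem C.** *Assume (L) and fix $p$. Let $N_1,\dots,N_r$, $r\ge2$, be components on whose normal bundles $H$ is positive definite. There is a smooth $c$, arbitrarily $C^\infty$-close to $1$ and with $c-1$ flat on $N$, with the following property. For every probability vector $(a_1,\dots,a_r)$, some limit measure $\mu$ has $\mu(N_j)=a_j$ for all $j\le r$.*

For example, on the round 2-sphere with colatitude $\vartheta$ and longitude $\varphi$, take

$$S=-\tfrac12\cos4\vartheta,\qquad b=\partial_\varphi+2\nabla S.$$

This Morse–Smale field satisfies the hypotheses of [HK1], and $\Psi=|\nabla S|^2$. Theorem C applies to the two poles and the equator. For a single potential, the limits include a Dirac mass, a measure on the equator, and all their mixtures. Thus **the limit need not be unique, and assertion 2 of [HK1] is false.**

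The last theorem treats chaotic recurrence, where (N) fails. Let $\phi_t$ be a transitive Anosov flow on a 3-manifold, with weak stable bundle $E^{cs}$ and topological pressure $P$. Let $\pm\eta_x$ be the covector annihilating $E^{cs}_x$ and normalised by

$$2\int_0^\infty|\eta_x\circ D_t^{-1}|^2dt=1.$$

Put $q=|\eta|^2>0$. This agrees with the earlier formula, with $Q=\eta\otimes\eta$.

**Theorem D.** *In this setting take $S=0$. Suppose that the logarithms of the moduli of the unstable multipliers of closed orbits generate a dense subgroup of $\mathbb R$, or that the flow has no global cross-section. Put $\lambda_0=-P(-c-q)$, and define $\theta_p$ by*

$$P\big(p(\lambda_0-c)-(1+\theta_p)q\big)=0.$$

*Then $\mu_\varepsilon$ converges as $\varepsilon\to0$. Its limit $\mu$ solves*

$$b\cdot\nabla\mu+k\mu=0,\qquad k=p(c-\lambda_0)+\theta_pq.$$

*On Bowen balls of small fixed radius $\delta$, uniformly in $x$ and $T\ge0$,*

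$$\mu(B_T(x,\delta))\asymp\exp\Big(-\int_0^T(k+q)(\phi_tx)\,dt\Big). \tag{3}$$

*Unless $c$ has the same mean on all closed orbits, $\mu$ is singular with respect to volume.*

This covers geodesic flows of closed negatively curved surfaces, with any metric on the unit tangent bundle. The value of $\lambda_0$ is Kifer's, and the case $p=1$ is a linear problem. The new content is the case $p>1$, which includes the $L^2$ problem of [HK1].

Blow-up to an Ornstein–Uhlenbeck equation is used in [HK3, PR]. We combine it with log-convexity, in the spirit of the Li–Yau–Hamilton inequalities. Below, constants $C$ do not depend on $\varepsilon$, and we often drop the subscript $\varepsilon$.

## 2. The linearised problem

Assume (L) and (N). Along an orbit in $N$, choose orthonormal frames of $TN$ and $TN^\perp$ that are parallel for the induced connections. In these frames $\dot D_t=A(t)D_t$, where $A$ is uniformly bounded and preserves the tangent subspace. Let $\Pi$ be the normal projection.

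**Lemma 1.** *The forms $Q$ and $H$ annihilate $TN$, the form $Q$ is continuous on $N$, and $C^{-1}\Pi\le G\le C\Pi$. Along orbits,*

$$\dot Q+A^*Q+QA=2Q^2, \tag{4}$$

$$\dot G+(A-2Q)^*G+G(A-2Q)\le-2G^2-2\kappa\Pi. \tag{5}$$

*Proof.* Let $\xi=Q_xy$ and $\xi_T=\Sigma_T^{-1}y$. For $1\le T'\le T$,
$$\langle\Sigma_{T'}\xi_T,\xi_T\rangle\le\langle\Sigma_T^{-1}y,y\rangle\le C|y|^2.$$
Letting $T\to\infty$ and then $T'\to\infty$ gives $\int_0^\infty|\xi\circ D_t^{-1}|^2dt<\infty$. By (N), $\xi$ is normal. Since $Q$ is symmetric, it annihilates $TN$. So does $H$, because $\nabla S=0$ on $N$. As $Q\le\Sigma_1^{-1}$, we get $G\le C\Pi$.

We have $D_t^*Q_{\phi_tx}D_t=\lim_T(\Sigma_T-\Sigma_t)^{-1}$. Differentiating the inverse and passing to the limit in the integrated equation gives (4). The second-order Taylor expansion of (L) reads
$$R:=-(\dot H+A^*H+HA)-2H^2=\operatorname{Hess}\Psi\ge2\kappa\Pi.$$
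Together with (4), this shows that the left side of (5) equals $-2G^2-R$.

Among paths with $y(0)=y_0$ and $y(T)=0$, the least value of $\frac12\int_0^T|\dot y-Ay|^2$ is $\langle\Sigma_T^{-1}y_0,y_0\rangle$. Subtract $\frac d{dt}\langle Hy,y\rangle$ from the integrand and complete the square. This gives

$$\langle Gy_0,y_0\rangle=\inf_{T,\,y}\int_0^T\Big(\tfrac12|\dot y-(A+2H)y|^2+\langle Ry,y\rangle\Big)dt, \tag{6}$$

with the same boundary conditions. Since $A+2H$ preserves the tangent subspace, the integral is at least
$$C^{-1}\int_0^T(|\Pi\dot y|^2+|\Pi y|^2)\,dt\ge C^{-1}|\Pi y_0|^2.$$
This is the lower bound on $G$.

Let $G^T\le G$ be the form obtained by minimising the integral in (6) with $T$ fixed and $y(T)$ free. It is continuous in $x$. Its minimiser satisfies $\int_0^T|\Pi y|^2\le C|y_0|^2$, so $|\Pi y(t)|^2\le C|y_0|^2/T$ at some time $t$. Continuing from that time by a nearly optimal path for (6) gives $G\le G^T+C/T$. Thus $G$ is a uniform limit of continuous forms. ∎

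*Remark.* The first paragraph of the proof and Cauchy–Schwarz show that $\ker Q$ is the annihilator of $\{\xi:\int_0^\infty|\xi\circ D_t^{-1}|^2dt<\infty\}$. By (4), $e^{\int_0^tq}$ is the Jacobian of $D_t$ on $TM/\ker Q$ in the metric $Q$. So, when the normal action is hyperbolic, $\int q\,d\nu$ is the sum of the positive Lyapunov exponents.

The limiting equation of the blow-up is

$$\partial_tW+\Delta_yW+A(t)y\cdot\nabla_yW=0. \tag{7}$$

By (4), it has the solution $W_*(t,y)=\exp\big(\int_0^tq-\frac12\langle Q(t)y,y\rangle\big)$.

We use the Widder–Aronson theorem [A] in the following form. A nonnegative classical solution of an equation of type (7) satisfies $W(t,y)=\mathbb E\,W(T,Y_T)$ for $t<T$, where $dY=AY\,dt+\sqrt2\,dB$ and $Y_t=y$. Indeed, the substitution $y=D_tz$ removes the drift and leaves an equation that is uniformly parabolic on bounded time intervals.

**Lemma 2.** *Let $W\ge0$ be a nonzero solution of (7) on $(t_0,\infty)\times\mathbb R^n$, where $t_0\le0$. Put $\rho=W/W_*$.*

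*(a) The function $\rho$ is positive, $\log\rho$ is convex in $y$, and $\rho(t,0)$ is nonincreasing.*

*(b) If, for some $K$,*
$$\int_0^\infty e^{-Kt}\int_{\mathbb R^n}\big(We^{-\langle Hy,y\rangle/2}\big)^p(1+|y|)^{-n-1}dy\,dt<\infty,$$
*then $\rho$ is constant.*

*Proof.* (a) Positivity follows from the representation. Writing out its Gaussian kernel shows that
$$W(t,y)\exp\big(\tfrac12\langle\Sigma_{T-t}(\phi_tx)^{-1}y,y\rangle\big)$$
is the Laplace transform of a positive measure. It is therefore log-convex, and so is its limit as $T\to\infty$. Moreover,

$$\partial_t\rho+\Delta\rho+(A-2Q)y\cdot\nabla\rho=0. \tag{8}$$

Hence $\partial_t\rho(t,0)=-\Delta\rho(t,0)\le0$.

(b) Put $f=\rho e^{-\langle Gy,y\rangle/2}$. Log-convexity gives $f(y)^2\le Cf(y+z)f(y-z)$ for $|z|\le1$. Thus $f(y)^p\le C\int_{B(y,1)}f^p$. By the hypothesis, for each integer $m\ge1$ there is $T_m\in[m,m+1]$ with

$$\rho(T_m,y)\le Ce^{Cm}(1+|y|)^Ce^{\langle Gy,y\rangle/2}. \tag{9}$$

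A convex function bounded above by $C\log(2+|y|)$ is constant. Since $G$ annihilates tangent vectors, $\rho(T_m,\cdot)$ therefore depends only on $\Pi y$. The process $\Pi Y$ is autonomous, so the representation gives the same conclusion at all times.

We may now work in the normal space. Let $\Phi$ be the propagator of $\Pi(A-2Q)\Pi$ from a fixed time $t$ to $T_m\ge t+1$. By (5), $\|\Phi\|\le Ce^{-\gamma m}$ for some $\gamma>0$. The representation applied to (8) gives
$$\rho(t,y)=\mathbb E\,\rho(T_m,\Phi y+Z),$$
where $Z$ is a centred Gaussian with covariance at least $C^{-1}I$.

Apply the operator in (8) to $e^{\beta\langle Gy,y\rangle/2}$. By (5), the result is at most this function times
$$\beta\operatorname{tr}G+\beta(\beta-1)|Gy|^2-\beta\kappa|y|^2.$$
For $\beta>1$ close to $1$, this factor is bounded above. Itô's formula, with localisation, gives $\mathbb E\,e^{\beta\langle GZ,Z\rangle/2}\le Ce^{Cm}$. By (9), $\|\rho(T_m,Z)\|_{L^{\beta'}}\le Ce^{Cm}$ for fixed $1<\beta'<\beta$.

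Hölder's inequality, applied with the density of $Z+\Phi y$ relative to $Z$, now gives
$$\rho(t,y)\le Ce^{Cm}\exp\big(Ce^{-2\gamma m}|y|^2\big).$$
For large $|y|$ take $m=\lceil\gamma^{-1}\log|y|\rceil$. This shows that $\rho(t,\cdot)$ grows at most polynomially. Being log-convex, it is constant in $y$. By (8) it is also constant in $t$. ∎

## 3. Proof of Theorem A

Fix disjoint closed tubular neighbourhoods $U_j$ of the $N_j$, of small radius $r_0$.

**Step 1: a priori bounds.** The function $v$ solves

$$\varepsilon\Delta v+(F+2\nabla S)\cdot\nabla v+(\Delta S-c+\lambda_\varepsilon-\Psi/\varepsilon)v=0. \tag{10}$$

Hence every local maximum of $v$ lies within $Ch$ of $N$. We also have, for some $\delta>0$,

$$\int d^2v^p\le C\varepsilon,\qquad v\le C\varepsilon^{-n/p}e^{-\delta d^2/\varepsilon}. \tag{11}$$

For the first bound, multiply (10) by $v^{p-1}$ and integrate by parts.

For the second, elliptic estimates on balls of radius $\varepsilon$ give $\max v\le C\varepsilon^{-n/p}$. Take a smooth function $\varrho\asymp d^2$. Invariance of $N$ gives $F\varrho=O(d^2)$, so $S-\delta'\varrho$ still satisfies (L) for small $\delta'>0$. Thus $ve^{\delta'\varrho/\varepsilon}$ attains its maximum within $Ch$ of $N$, where it is at most $C\max v$.

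This step uses only (L) and a bound on $\|c\|_\infty$.

**Step 2: upper bound for the eigenvalue.** For $x\in N$, use the frames of Section 2 to define

$$W_\varepsilon(t,y)=e^{-\int_0^t(c(\phi_sx)-\lambda_\varepsilon)ds}\,u(\exp_{\phi_tx}hy). \tag{12}$$

It solves a parabolic equation whose coefficients differ from those of (7) by $O(h)$ in $C^\infty_{\rm loc}$, uniformly in $x$.

By the parabolic Harnack inequality, $W_\varepsilon/u(x)$ is locally bounded on $\{t>0\}$, and its value at $(1,0)$ is at most a constant $C_0$. Take any sequence of base points and frames converging as $\varepsilon\to0$. By Lemma 2(a), each subsequential limit $W$ satisfies $W(T,0)\le C_0e^{\int_0^Tq}$ for $T\ge1$. So for fixed $T$, small $\varepsilon$ and all $x\in N$,
$$\log u(\phi_Tx)-\log u(x)\le\log(2C_0)+\int_0^T(c+q-\lambda_\varepsilon)(\phi_tx)\,dt.$$
Integrate against an invariant probability. Letting $\varepsilon\to0$ and then $T\to\infty$ gives $\limsup\lambda_\varepsilon\le\lambda_0$.

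**Step 3: a uniform profile estimate.** Fix $K>\max|\operatorname{div}_NF|$. For $x\in N$ define
$$I(x)=\int_{|y|\le r_0/h}\frac{v(\exp_xhy)^p}{(1+|y|)^{n+1}}\,dy,\qquad \mathcal M(x)=\int_{-1}^\infty e^{-Kt}I(\phi_tx)\,dt,$$
where $y$ ranges over $T_xM$. Put $E_t(x)=\exp\int_0^t(c+q-\lambda_\varepsilon)(\phi_sx)\,ds$.

We claim that for each fixed $L$, uniformly in $x\in N$,

$$\sup_{0\le t\le L,\ |y|\le L}\Big|v(\exp_{\phi_tx}hy)-v(x)E_t(x)e^{-\langle G_{\phi_tx}y,y\rangle/2}\Big|^p\le o(1)\,\mathcal M(x). \tag{13}$$

It suffices to consider convergent sequences of base points and frames. Multiply (12) by $e^{-S(x)/\varepsilon}\mathcal M(x)^{-1/p}$. We have
$$S(\exp_{\phi_tx}hy)=S(x)+\tfrac\varepsilon2\langle Hy,y\rangle+O(h^3|y|^3).$$
So the resulting functions are bounded in $L^p_{\rm loc}((-1,\infty)\times\mathbb R^n)$. By interior parabolic estimates, a subsequence converges locally uniformly to a solution $W\ge0$ of (7). Fatou's lemma gives the hypothesis of Lemma 2(b), with a larger $K$. Hence $W$ is a multiple of $W_*$, possibly zero. Together with the continuity of $Q$, this proves (13).

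**Step 4: selection of components.** Suppose $\mu_\varepsilon\to\mu$ along a sequence. By (11), $\mu$ is carried by $N$. Suppose $\mu(N_j)>0$.

Then $\bar v=\max_{U_j}v$ is bounded below. By (11) it is attained in the interior of $U_j$, hence within $Ch$ of some $x_\varepsilon\in N_j$. Also $\mathcal M(x_\varepsilon)\le C\bar v^p$.

Estimate (13) with $t=0$ gives $v(x_\varepsilon)\ge(1-o(1))\bar v$. With $y=0$ it then gives $E_T(x_\varepsilon)\le1+o(1)$ for each fixed $T$. Therefore, along the sequence,
$$\min_{x\in N_j}\frac1T\int_0^T(c+q)(\phi_tx)\,dt\le\liminf\lambda_\varepsilon.$$
Taking a weak limit of the minimising orbit averages as $T\to\infty$ yields $\lambda_j\le\liminf\lambda_\varepsilon$.

Every sequence has a subsequence to which this applies for some $j$. With Step 2, this proves part 1.

**Step 5: the limit measure.** Put $\sigma_\varepsilon=h^{n-n_j}\sigma$ on $N_j$. For every $z\in M$,
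$$\int_{N_j}\big(1+\operatorname{dist}(x,z)/h\big)^{-n-1}d\sigma(x)\le Ch^{n_j}.$$
Fubini's theorem gives $\int I\,d\sigma_\varepsilon\le C$. By the choice of $K$, also $\int\mathcal M\,d\sigma_\varepsilon\le C$.

In the normal coordinates $\exp_xhy$, volume is $(1+O(h|y|))\,dy\,d\sigma_\varepsilon(x)$. Integrate (13), with $t=0$, over $x\in N$ and normal $|y|\le L$. We obtain $\|v-\tilde v\|_{L^p(d\le Lh)}\to0$. In particular, the measures $m_\varepsilon=v^p\sigma_\varepsilon$ have bounded mass.

As $L\to\infty$, the $L^p$ norms of $v$ and $\tilde v$ on $\{d>Lh\}$ become uniformly small, by (11) and the positivity of $G^\perp$ respectively. This proves part 2. If $m_\varepsilon\to m$ along a subsequence, Gaussian integration gives
$$\mu|_{N_j}=(2\pi/p)^{(n-n_j)/2}(\det G^\perp)^{-1/2}\,m|_{N_j}.$$

Finally, integrating (13) with $y=0$ gives $\|v\circ\phi_t-E_tv\|_{L^p(\sigma_\varepsilon)}\to0$. Changing variables by $\phi_t$ and passing to the limit gives (2) with $k=p(c+q-\lambda_0)$. The constant factors can be absorbed into $m$. This proves part 3. ∎

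## 4. Proof of Theorem B

First, $Q$ is smooth on $N_j$. It is a continuous invariant section of the smooth local flow (4) on normal quadratic forms. The backward fibre derivative along this section is $Q'\mapsto\Phi^*Q'\Phi$, which contracts exponentially by (5). The base flow is isometric in a flat metric. The $C^r$ section theorem [HPS] therefore applies for every $r$.

Put $k_j=c+q-\lambda_j$. It has Haar mean zero on $N_j$.

**Points, cycles and Diophantine tori.** Fourier series give a smooth $g$ with $b\cdot\nabla g=-k_j$. Put $f_j=e^g$, and let $\pi_j$ be the density of Haar measure with respect to $\sigma$. By (2), $m$ solves the transport equation exactly when $\pi_jf_j^{-p}m$ is invariant. Unique ergodicity gives $m\propto f_j^p\sigma$.

**Arbitrary irrational 2-tori.** For existence, approximate $k_j$ by trigonometric polynomials of mean zero, and take a weak limit of the normalised solutions.

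For uniqueness we use Denjoy's distortion argument; compare [DY]. By (2), solutions correspond to measures $\nu$ on a transversal circle satisfying
$$\nu(\mathcal RE)=\int_Ee^\varphi d\nu,$$
where $\mathcal R$ is a rotation by an irrational $\alpha$ and $\varphi$ is smooth.

Let $r_l$ be the continued fraction denominators of $\alpha$. Let $J$ be a half-open arc of length $\|r_l\alpha\|$, and fix $x_0\in J$. The arcs $\mathcal R^iJ$, $0\le i<r_l+r_{l+1}$, cover the circle with multiplicity at most two. So for these $i$ the Birkhoff sums $\varphi_i$ oscillate by at most $2\operatorname{Var}\varphi$ on $J$. Hence every probability solution satisfies
$$\nu(\mathcal R^iJ)\asymp e^{\varphi_i(x_0)}\Big/\sum_{i'<r_l+r_{l+1}}e^{\varphi_{i'}(x_0)},$$
with constants depending only on $\varphi$.

Letting $l\to\infty$ shows that any two probability solutions satisfy $\nu\ge C^{-1}\nu'$. Choose $t$ maximal with $\nu-t\nu'\ge0$. If this difference were nonzero, it would be a solution and would dominate a positive multiple of $\nu'$, contradicting maximality. So $\nu=\nu'$.

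Parts 1 and 2 now follow from Theorem A, since having a single minimising $\lambda_j$ is an open dense condition on $c$.

**Singularity.** By uniqueness, $\mu_{j,p}$ depends weakly continuously on $c$. Let $\mathcal O_i$ be the set of $c$ for which some open $O\subset N_j$ has $\sigma(O)<1/i$ and $\mu_{j,p}(O)>1-1/i$. This set is open.

To prove density, first perturb $c$ so that $k_j=-b\cdot\nabla g$ with $g$ a trigonometric polynomial. Then replace $g$ by $g+L\cos(2\pi l\cdot x)$, where $0\ne l\in\mathbb Z^2$. For small $\delta$ and large $L$, both independent of $l$, the set $O=\{\cos(2\pi l\cdot x)>1-\delta\}$ has the required properties.

The change of $c$ in $C^s$ is $O(L|l\cdot\omega_j||l|^s)$. For Liouville $\omega_j$ this can be made arbitrarily small. So each $\mathcal O_i$ is dense, and $\mu_{j,p}$ is singular for $c\in\bigcap_i\mathcal O_i$. ∎

## 5. Proof of Theorem C

Write $c=1-V$, $\Lambda=1-\lambda_\varepsilon$ and $\mathcal A=\varepsilon\Delta+F$. Then $(\mathcal A+V)u=\Lambda u$. Let $\mathcal F$ be the closure in $C^\infty(M)$ of the functions vanishing near $N$. It is a Fréchet space of functions flat on $N$.

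Fix an interior point $a$ of the probability simplex and an integer $l\ge1$. Consider the set of $V\in\mathcal F$ for which some $\varepsilon<1/l$ satisfies
$$|\mu_\varepsilon(U_j)-a_j|<1/l\qquad(j\le r).$$
This set is open, because for fixed $\varepsilon$ the principal eigenfunction depends continuously on $V$. We show that it is dense. Baire's theorem, applied over all $l$ and all rational $a$, then proves the theorem.

Let $V_0$ vanish on tubular neighbourhoods $U_j'\subset U_j$ of all the components. Put $s_j=S-S|_{N_j}$. Since $|s_j|\le Cd^2$ and $\Psi\ge\kappa d^2$ on $U_j'$,

$$(\mathcal A+1)e^{s_j/\varepsilon}=(\Delta S+1-\Psi/\varepsilon)e^{s_j/\varepsilon}\le C. \tag{14}$$

For $j\le r$ we may assume that $s_j\asymp d^2$ on $U_j'$. Choose $s_*>0$ so that $\mathcal D_j=\{x\in U_j':s_j\le s_*\}$ lies in the interior of $U_j'$. We have $\Delta S>0$ on $N_j$, and $|\nabla S|^2+|FS|\le Cs_j$. Hence there are $s_0,c_0>0$ such that, for small $\varepsilon$,

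$$\mathcal A(-e^{-s_j/\varepsilon})\ge c_0\ \text{ on }\{s_j\le s_0\varepsilon\},\qquad \mathcal A(-e^{-s_j/\varepsilon})\ge-C\ \text{ on }\mathcal D_j. \tag{15}$$

Choose cutoffs $0\le\chi_j\le1$, compactly supported in the interior of $U_j'\setminus N_j$, and equal to $1$ on $\{s_0\varepsilon\le s_j\le s_*\}$. We may take each derivative to be bounded by a power of $1/\varepsilon$. For $t$ in the simplex put
$$\tau=e^{-1/h},\qquad V_t=V_0+\tau\sum_{j\le r}t_j\chi_j.$$
Then $V_t\to V_0$ in $\mathcal F$ as $\varepsilon\to0$. This convergence and all estimates below are uniform in $t$.

**The eigenvalue satisfies $\Lambda\ge c_1\tau$ for some $c_1>0$.** Choose $i$ with $t_i\ge1/r$. On $\mathcal D_i$ put
$$g=1-\delta\tau e^{-s_i/\varepsilon}-e^{(s_i-s_*)/\varepsilon}.$$
By (14) and (15), for a small fixed $\delta>0$,
$$(\mathcal A+V_t)g\ge\delta\tau\,\mathcal A(-e^{-s_i/\varepsilon})+\tfrac12V_t-Ce^{-s_*/\varepsilon}\ge c_1\tau.$$
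The function $g$ is at most $1$, positive on $N_i$, and negative on $\partial\mathcal D_i$. At an interior positive maximum of $g/u$ we have $(\mathcal A+V_t)g\le\Lambda g$. This proves the bound.

**Unperturbed components lose their mass.** Suppose $t_j=0$ or $j>r$, so that $V_t=0$ on $U_j'$. By (14), for small fixed $\delta'>0$ the function $\bar g=1+\delta'\tau e^{s_j/\varepsilon}$ satisfies $(\mathcal A-\Lambda)\bar g\le0$. Comparing $u$ with a multiple of $\bar g$ gives
$$v\le\big(1+(\delta'\tau)^{-1}e^{-s_j/\varepsilon}\big)\max_{\partial U_j'}v\qquad\text{on }U_j'.$$
By (11), the boundary maximum is $O(e^{-c_2/\varepsilon})$ for some $c_2>0$. So $v\to0$ uniformly on $U_j'\cap\{d\le Lh\}$ for each $L$. The first bound in (11) then gives $\mu_\varepsilon(U_j)\to0$.

**A degree argument.** It follows that $\sum_{j\le r}\mu_\varepsilon(U_j)\to1$. Normalising the vector $(\mu_\varepsilon(U_j))_{j\le r}$ defines a continuous map $t\mapsto\mathbf a(t)$ of the simplex into itself. Its $j$-th coordinate is $o(1)$ on the face $t_j=0$.

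For small $\varepsilon$, the straight homotopy from $\mathbf a$ to the identity therefore avoids $a$ on the boundary. So $\mathbf a$ has degree one at $a$, and $\mathbf a(t)=a$ for some $t$. This proves density. ∎

## 6. Proof of Theorem D

We change time so that the noise transverse to $E^{cs}$ has the same law along every orbit. This determines the ratios of $u_\varepsilon$ along the strong stable leaves of the new flow, and those ratios determine the limit measure.

We use the following standard facts on Anosov flows [FH, BR]: local product structure, stability of the Anosov property under time change, Hölder continuity of the splitting, absolute continuity of the invariant foliations, the volume lemma, and the theory of equilibrium states for Hölder potentials.

### 6.1 The time change

Write $\eta_x\circ D_t^{-1}=r(t)\eta_{\phi_tx}$, choosing signs continuously along the orbit. The normalisation gives $r(t)^2=2\int_t^\infty r^2q$, so $\dot r=-qr$. Thus

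$$\eta_{\phi_tx}(D_tz)=e^{\int_0^tq(\phi_sx)ds}\,\eta_x(z). \tag{16}$$

In dimension three, the weak stable and weak unstable bundles are $C^{1+\alpha}$ for some $\alpha\in(0,1)$ [Ha]. The function $q$ is also $C^{1+\alpha}$. Indeed, let $J_t$ be the expansion factor of $D_t$ on $TM/E^{cs}$ in the Riemannian norm. Then
$$q^{-1}=2\int_0^TJ_t^{-2}dt+J_T^{-2}\,q^{-1}\circ\phi_T.$$
For large $T$ we have $\sup_xJ_T^{-2}\|D_T\|^{1+\alpha}<1$, so the section theorem [HPS] applies.

Let $\psi_a$ be the flow of $X=F/q$. It is a transitive $C^{1+\alpha}$ Anosov flow with the same weak foliations as $\phi$. By (16), it multiplies $|\eta|$ by $e^a$. Its periods are therefore the logarithms of the moduli of the unstable multipliers.

Let $\mathcal W$ be the strong stable foliation **of $\psi$**. Plante's theorem [P] says that either every strong stable leaf of a transitive Anosov flow is dense, or the flow is a suspension with constant return time. Our hypothesis excludes the second case, so $\mathcal W$ is minimal.

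In a $C^{1+\alpha}$ chart for the weak stable foliation, with transverse coordinate $\zeta$, write $|\eta|=e^\varphi|d\zeta|$. The function $\varphi$ is Hölder, and

$$\varphi(\psi_sx)=\varphi(x)+s,\qquad \varphi\text{ is constant on local leaves of }\mathcal W. \tag{17}$$

For the second assertion, note that $e^{\varphi(x')-\varphi(x)}$ is the derivative of weak stable holonomy from $x$ to $x'$, measured with $|\eta|$. It does not change when both points are moved by $\psi_a$. It tends to $1$ when the points approach each other.

### 6.2 Estimates at scale $h$

Put $w=\log u$ and $\ell=\log(1/h)$. We write $A\approx B$ if $A-B=O(h^\gamma)$, uniformly, for some $\gamma>0$.

**Lemma 3.** *We have $\operatorname{osc}w\le C\ell$ and $h|\nabla w|\le C\sqrt\ell$.*

*Proof.* Harnack's inequality, applied to (12) along any orbit, gives $u(y)\le Cu(x)$ whenever $\operatorname{dist}(y,\phi_tx)\le h$ for some $t\in[1,2]$.

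By transitivity and local product structure, any local strong unstable manifold of $\phi$ is joined to any local strong stable manifold by an orbit segment of bounded duration. Apply this at the points $\phi_{C\ell}x$ and $\phi_{-C\ell}y$. We obtain a segment of duration $O(\ell)$ from $B(\phi_1x,h)$ to $B(y,h)$. Chaining Harnack's inequality along it proves the first bound.

Put $\mathcal E=\varepsilon|\nabla w|^2$ and $\mathcal B=\varepsilon\Delta+F+2\varepsilon\nabla w\cdot\nabla$. Equation (1) and Bochner's formula give
$$\mathcal Bw=\mathcal E+c-\lambda_\varepsilon,\qquad \mathcal B\mathcal E\ge-C_1(\mathcal E+1).$$
At a maximum of $\mathcal E+(C_1+1)w$ we therefore have $\mathcal E\le C$. Hence $\mathcal E\le C+C\operatorname{osc}w$ everywhere. ∎

**Lemma 4.** *Let $t$ lie in a fixed compact subset of $(0,\infty)$, and let $|z|\le C\ell$. If $Y$ is a centred Gaussian with covariance $D_t\Sigma_tD_t^*$, then*

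$$u(\exp_xhz)=(1+O(h\ell^3))\,e^{\int_0^t(\lambda_\varepsilon-c(\phi_sx))ds}\ \mathbb E\,u\big(\exp_{\phi_tx}h(D_tz+Y)\big). \tag{18}$$

*The expectation may be restricted to $|Y|\le\ell$.*

*Proof.* Apply the Feynman–Kac formula to the diffusion generated by $\varepsilon\Delta+F$. Write this diffusion as $\phi_s(\exp_xhZ_s)$ until $|Z_s|$ reaches $C'\ell$, with $C'$ large. Then
$$dZ_s=\sqrt2\,\mathsf s(s,hZ_s)\,dB_s+O(h)\,ds,$$
where $\mathsf s$ is smooth and $\mathsf s(s,0)\mathsf s(s,0)^*=D_s^{-1}(D_s^{-1})^*$.

By the exponential martingale inequality, the following holds outside an event of probability $O(e^{-\ell^2/C})$. The process is not stopped before time $t$, and it stays within $O(h\ell^2)$ of $z+\sqrt2\int\mathsf s(s,0)\,dB_s$.

The exceptional event is negligible, because $\max u/\min u\le h^{-C}$ by Lemma 3. The same is true of the event $|Y|>\ell$. Off these events, the endpoint differs from the one in (18) by $O(h^2\ell^2)$, and the integral of $c$ differs by $O(h\ell)$. The gradient bound of Lemma 3 gives (18). ∎

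**Lemma 5.** *If $|z|,|z'|\le C\ell$ and $\eta_x(z)\approx\eta_x(z')$, then $w(\exp_xhz)\approx w(\exp_xhz')$.*

*Proof.* Let $|s|\le1/2$. Apply (18) with $z=0$, at $x$ for time $1$ and at $\phi_sx$ for time $1-s$. The two covariances are uniformly positive definite and differ by $O(|s|)$. So the Gaussians can be coupled with $|Y-Y'|\le C|s||Y|$. Lemma 3 gives

$$|w(\phi_sx)-w(x)|\le C\ell^3(|s|+h). \tag{19}$$

Let $E^s$ be the strong stable bundle of $\phi$. Decreasing $\alpha$, assume that it is $\alpha$-Hölder. For $r\le C\ell$ put
$$\omega(r)=\sup\{|w(\exp_xhz)-w(x)|:x\in M,\ z\in E^s_x,\ |z|\le r\}.$$
Fix $t$ with $\|D_t|_{E^s}\|\le1/4$, and compare (18) for $z$ and for $0$, using the same $Y$.

Put $y=\exp_{\phi_tx}hY$. The other endpoint lies within $O((h\ell)^{1+\alpha})$ of a point $\exp_yhz_1$ with $z_1\in E^s_y$ and $|z_1|\le r/2$. Hence
$$\omega(r)\le\omega(r/2)+Ch^{\alpha/2}.$$
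Iterate $O(\ell)$ times and use $\omega(h)\le Ch\sqrt\ell$. This gives $\omega(C\ell)\approx0$.

The two points in the statement are joined by three moves: a displacement of size $O(h\ell)$ along $E^s$, the flow for a time $O(h\ell)$, and a displacement of size $O(h^{1+\gamma})$ with $\gamma>0$. Each move changes $w$ by a quantity $\approx0$. ∎

### 6.3 Ratios along stable leaves

Put $f_\varepsilon=(\lambda_\varepsilon-c)/q$. For $x'\in\mathcal W(x)$ define
$$\beta_\varepsilon(x,x')=\int_0^\infty\big(f_\varepsilon(\psi_sx')-f_\varepsilon(\psi_sx)\big)\,ds.$$
On pairs at bounded leaf distance this function is Hölder, uniformly in $\varepsilon$. To compare two $\delta$-close pairs, split the integral at a small multiple of $\log(1/\delta)$.

**Lemma 6.** *For pairs at bounded leaf distance, $w(x')-w(x)\approx\beta_\varepsilon(x,x')$.*

*Proof.* Let $\Omega(r)$ be the supremum of $|w(x')-w(x)-\beta_\varepsilon(x,x')|$ over pairs at leaf distance at most $r$. It suffices to treat $r$ below a small constant. Take such a pair and a large fixed $a$, and put $x_1=\psi_ax$ and $x_1'=\psi_ax'$.

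Apply (18), with $z=0$, at $x$ and at $x'$, for the respective times $t$ at which $\int_0^tq=a$. By (16), in both cases
$$\operatorname{Var}\eta(Y)=2e^{2a}\int_0^tq\,e^{-2\int_0^sq}\,ds=e^{2a}-1.$$

Take a weak stable chart, from a fixed finite atlas, containing $x_1$ and $x_1'$ well inside. By (17), $\varphi(x_1)=\varphi(x_1')$. Let $\Xi$ be a centred real Gaussian of variance $e^{2a}-1$. Let $y$ and $y'$ be the translates of $x_1$ and $x_1'$ by the same amount $he^{-\varphi(x_1)}\Xi$ in the coordinate $\zeta$. Lemmas 4 and 5 give

$$w(x)\approx\int_0^af_\varepsilon(\psi_sx)\,ds+\log\mathbb E\,u(y),\qquad w(x')\approx\int_0^af_\varepsilon(\psi_sx')\,ds+\log\mathbb E\,u(y'). \tag{20}$$

Both expectations are restricted to $|\Xi|\le C\ell$.

The points $y,y'$ lie on one weak stable plaque, at distance at most $C\operatorname{dist}(x_1,x_1')$. Within the plaque, $X$ is uniformly transverse to $\mathcal W$. So there is a small $s$ such that $y''=\psi_sy'$ lies in $\mathcal W(y)$, at leaf distance at most $C'\operatorname{dist}(x_1,x_1')$ from $y$. The constant $C'$ does not depend on $a$. We fix $a$ so large that this distance is at most $r/2$.

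By (17), $s=\varphi(y)-\varphi(y')=O((h\ell)^\alpha)$. So (19) gives $w(y'')\approx w(y')$. Hölder continuity gives $\beta_\varepsilon(y,y'')\approx\beta_\varepsilon(x_1,x_1')$. Thus, uniformly in $\Xi$,
$$|w(y')-w(y)-\beta_\varepsilon(x_1,x_1')|\le\Omega(r/2)+Ch^\gamma,$$
with $C$ and $\gamma>0$ independent of $r$.

Subtracting the two formulas in (20) yields $\Omega(r)\le\Omega(r/2)+Ch^\gamma$, after decreasing $\gamma$ if necessary. Iterate $O(\ell)$ times and use $\Omega(h^2)\approx0$, which follows from Lemma 3. ∎

### 6.4 Measures with prescribed conditionals

For a Hölder function $g$, define a measure on each leaf $\mathcal W(x)$ by
$$dm(y)=\exp\Big(\int_0^\infty\big(g(\psi_sy)-g(\psi_sx)\big)ds\Big)\,d\,\mathrm{length}(y).$$
Changing $x$ within the leaf multiplies $m$ by a constant. Call a finite measure on $M$ *$g$-adapted* if its conditional measures on plaques of $\mathcal W$ are proportional to $m$.

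Let $j=\frac d{da}\big|_{a=0}\log\|D\psi_a|_{T\mathcal W}\|$, a Hölder function. The Jacobian formula for stable holonomy says that volume is $g_0$-adapted, with $g_0=j-\operatorname{div}X$.

For $C^2$ flows the next lemma is essentially the theorem of Carrasco and Rodriguez-Hertz [CR], which extends work of Babillot–Ledrappier and Schapira. Since $\psi$ is only $C^{1+\alpha}$, we give a proof, following Marcus's averaging method [M].

**Lemma 7.** *There is at most one $g$-adapted probability.*

*Proof.* For an arc $I$ of $\mathcal W$, let $m_I$ be the normalised restriction of $m$. For $a\ge0$ put
$$dm_{a,I}(y)=\exp\Big(\int_0^a(g-j)(\psi_{-s}y)\,ds\Big)\,dm_I(y).$$
This measure is proportional to the image under $\psi_a$ of $m|_{\psi_{-a}I}$. Let $Z_a(I)$ be its mass. Fix $\chi\in C(M)$, and let $A_a(I)$ be the $m$-average of $\chi$ over $\psi_{-a}I$.

Suppose that two arcs of length comparable to $1$ are related by a weak unstable holonomy moving points by at most $\delta$. Its Jacobian is $1+o_\delta(1)$, where $o_\delta(1)\to0$ as $\delta\to0$. Corresponding backward orbits stay $C\delta$-close, and converge exponentially after a time shift $O(\delta)$. So, uniformly in $a$, the two values of $Z_a$ have ratio $1+o_\delta(1)$, and the two values of $A_a$ differ by $o_\delta(1)$.

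By minimality and compactness, every sufficiently long arc contains such a holonomy image of every arc of length at most $L$. So for $I,I'$ with lengths in $[1,L]$, and a suitable $a_0=a_0(L)$,

$$Z_a(I)\le C_LZ_{a+a_0}(I')\le C_L'Z_a(I'). \tag{21}$$

Let $O_a$ be the oscillation of $A_a$ over all arcs of length at least $1$. By subdivision, it is enough to consider lengths in $[1,2]$.

Given $\delta$, choose $a_1$ with the following property. For any two such arcs $I,I'$, the arcs $\psi_{-a_1}I$ and $\psi_{-a_1}I'$ contain $\delta$-related subarcs $J,J'$, of lengths in $[1,2]$, at distance at least $1$ from the endpoints.

Then $A_{a+a_1}(I)$ is a convex combination of $A_a(J)$ and the values of $A_a$ on the two remaining pieces. The same holds for $I'$. By (21), the weights of $J$ and $J'$ are at least some $\tau_\delta>0$, independent of $a$. Hence
$$O_{a+a_1}\le(1-\tau_\delta)O_a+\tau_\delta\,o_\delta(1).$$
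It follows that $\limsup_aO_a\le o_\delta(1)$, so $O_a\to0$.

Thus the $m$-averages of $\chi$ over arcs converge uniformly to one number as the length tends to infinity. Cutting the leaves along a small transversal disc gives a measurable partition of $M$ into bounded arcs, as long as we wish. Disintegrating along it shows that every $g$-adapted probability integrates $\chi$ to that number. ∎

### 6.5 End of the proof

Take a sequence along which $\lambda_\varepsilon\to\lambda_*$. Put $f=(\lambda_*-c)/q$ and $g=g_0+pf$. By Lemma 6, the conditionals of $\mu_\varepsilon$ on plaques are $1+o(1)$ times the normalised measures $m$.

Every limit $\mu$ is therefore $g$-adapted. Indeed, let $\mathsf P$ denote plaque averaging against $m$ in a foliation box. It preserves continuity, and adaptedness is the identity
$$\int\chi_1\,\mathsf P\chi_2\,d\mu=\int\chi_2\,\mathsf P\chi_1\,d\mu$$
for continuous $\chi_1,\chi_2$ compactly supported in the box. For $\mu_\varepsilon$ this holds up to $o(1)$, so it passes to the limit. By Lemma 7, $\mu_\varepsilon$ converges along the sequence to the unique $g$-adapted probability $\mu$.

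**The transport equation.** The measure
$$\exp\Big(\int_0^a(g-j)\circ\psi_s\,ds\Big)\,(\psi_{-a})_*\mu$$
is again $g$-adapted. By uniqueness, continuity in $a$ and the group law, it equals $e^{\theta a}\mu$ for a constant $\theta$. Since $g-j=pf-\operatorname{div}X$, this says that $X\cdot\nabla\mu=(\theta-pf)\mu$ weakly. Multiplying by $q\in C^1$ gives
$$b\cdot\nabla\mu+k\mu=0,\qquad k=p(c-\lambda_*)+\theta q.$$

**The Gibbs estimate.** Let $B=B_T(x,\delta)$. The set $\phi_TB$ lies between two sets of the following form: a union of $\mathcal W$-arcs of length comparable to $\|D_T|_{E^s_x}\|$, centred on a weak unstable disc of fixed radius.

Both $\mu$ and volume have conditionals comparable to length. Both have full support, in the case of $\mu$ by minimality. Hence $\mu(\phi_TB)\asymp\mathrm{vol}(\phi_TB)$. By (2), bounded distortion, the volume lemma and (16),
$$\mu(B)\asymp e^{-\int_0^Tk}\,\mathrm{vol}(B)\asymp e^{-\int_0^T(k+q)}.$$
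This is (3). Summing over maximal separated sets gives $P(-k-q)=0$.

**The constants.** For $p=1$, passing to the limit directly in (1) shows that $\theta=0$. Hence $\lambda_*=-P(-c-q)=\lambda_0$. So for every $p$ the function $g$ does not depend on the sequence, and the whole family $\mu_\varepsilon$ converges. Since $q>0$, the pressure equation has a unique root, and $\theta=\theta_p$.

**Singularity.** By (3), $\mu$ and the equilibrium state of $-k-q$ give comparable masses to Bowen balls. The exponential large deviation bound for that equilibrium state therefore also holds for $\mu$. By Borel–Cantelli, $\mu$-almost every point is forward generic for it. In the same way, volume-almost every point is forward generic for the equilibrium state of $-q$, and $P(-q)=0$.

If $\mu$ is not singular, these two equilibrium states coincide. Their potentials are then cohomologous up to a constant. Both pressures vanish, so $k$ is a coboundary. This gives
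$$0=P(\lambda_0-c-q)=P\big(-(1-\theta_p/p)q\big),$$
which forces $\theta_p=0$. Thus $c-\lambda_0$ is a coboundary, and $c$ has mean $\lambda_0$ on every closed orbit. ∎
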